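\documentclass[reqno,10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\dd}{\mathbb D}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lb}{\bar\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\renewcommand{\Re}{\operatorname{Re}}
\begin{document}
\title[Condensation of the strongest vortices]{Condensation of the strongest vortices in Onsager's theory of 2D-turbulence with variable intensities}
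\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the high energy limit of the maximum entropy states of Onsager's mean field theory, for an arbitrary distribution of signed vortex intensities in a smooth bounded domain. The strong vortices collapse onto one point, or onto two points of opposite sign, and the weak ones remain spread out. The threshold is half the mean intensity of the condensate. For the neutral gas we show that both signs collapse in a dumbbell, whereas only one sign collapses in a disc.
\end{abstract}
\maketitle

\section{Introduction and main results}

Onsager \cite{On} predicted that, at large energies, point vortices of equal sign, ``preferably the strongest ones'', gather into large compound vortices, while the weaker vortices keep wandering through the fluid. With this prediction in mind, we study the behavior as $E\to+\infty$ of the solutions to the maximum entropy problem
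\begin{equation}\label{p}
S(E):=\max\{\cS(\vr):\ \cE(\vr)=E\}.
\end{equation}
The data are a smooth bounded domain $\Omega\subset\rr^2$ and a Borel probability measure $\cP\ne\de_0$ on $I=[-1,1]$, the distribution of the intensities. A \emph{state} $\vr=(\vr_r)_{r\in I}$ is a measurable family of probability densities on $\Omega$, where $\vr_r$ describes the vortices of intensity $r$. Its entropy, vorticity and energy are
\begin{equation}\label{def:SE}
\begin{gathered}
\cS(\vr)=-\int_I\int_\Omega\vr_r\log\vr_r\,dx\,\cP(dr),\qquad
\om=\int_Ir\vr_r\,\cP(dr),\\
\cE(\vr)=\frac12\iint_{\Omega\times\Omega}G(x,y)\om(x)\om(y)\,dx\,dy,
\end{gathered}
\end{equation}
and only states of finite entropy are considered. Here $G$ is the Dirichlet Green's function of $-\Delta$. We write $H(x,y)=G(x,y)+\frac1{2\pi}\log|x-y|$ for its regular part and $h(x)=H(x,x)$ for the Robin function.

Problem \eqref{p} is the mean field description of an isolated gas of many point vortices, see \cite{JM,ESr,SaSu}, and \cite{ESp,CLMP,KL} for rigorous limits in related settings. It is our starting point, and we do not discuss its derivation. Let $E_0$ be the energy of the uniform state. For $E>E_0$ maximizers exist (Lemma~\ref{lem:max}) and have the form
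\begin{equation}\label{gibbs}
\vr_r=\frac{e^{ru}}{\int_\Omega e^{ru}\,dx},
\end{equation}
where, for some $\la>0$, the function $u$ solves Onsager's equation
\begin{equation}\label{eq:On}
\left\{\begin{aligned}
-\Delta u&=\la\int_I\frac{re^{ru}}{\int_\Omega e^{ru}\,dx}\,\cP(dr)&&\hbox{in }\Omega,\\
u&=0&&\hbox{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
The inverse temperature is $-\la$.

For identical vortices, $\cP=\de_1$, the high energy limit was studied by Caglioti, Lions, Marchioro and Pulvirenti \cite{CLMP}; see \cite{BCW} for the same problem with a fixed point source. For variable intensities, the known results concern equation \eqref{eq:On} and its free energy, mostly on closed surfaces. The sharp constant in the associated Moser--Trudinger inequality is
\begin{equation}\label{def:lb}
\lb=\inf_{K\subset I}\frac{8\pi\,p(K)}{m(K)^2},\qquad
p(K)=\cP(K),\quad m(K)=\int_Kr\,\cP(dr),
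\end{equation}
where $K$ runs over Borel sets with $m(K)\neq0$. This is due to Shafrir and Wolansky \cite{SW} for atomic $\cP$ and to Ricciardi and Suzuki \cite{RS} in general. Ohtsuka, Ricciardi and Suzuki \cite{ORS} found a quadratic identity for the blow-up masses. Minimizers of the free energy as $\la\uparrow\lb$ are analyzed in \cite{STZ}, for positive intensities and assuming that no mass remains outside the blow-up set. See \cite{ST1,ST2} for further results under additional hypotheses, and \cite{RT} for two positive intensities in the radial case. Solutions with a positive and a negative bubble were constructed by Bartolucci and Pistoia \cite{BP} for intensities $\pm1$, and by Pistoia and Ricciardi \cite{PR} for intensities $1$ and $-\ga$.

These works do not determine which of the many blow-up patterns is selected by \eqref{p}. The maximizers need not minimize the free energy, and they may have $\la>\lb$ even when $\cP=\de_1$, see \cite{CLMP}. In that range the Moser--Trudinger inequality is not available.

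We call a set $K$ \emph{optimal} if it attains the infimum in \eqref{def:lb}. By Lemma~\ref{lem:opt}, optimal sets exist, and up to $\cP$-null sets each of them has the form
\begin{equation}\label{def:theta}
K=(\vt,1]\quad\hbox{or}\quad K=[-1,-\vt),\qquad\hbox{where }\ \vt=\frac{|m(K)|}{2p(K)}.
\end{equation}
The endpoint $\vt$, respectively $-\vt$, is not an atom of $\cP$. Our first result proves Onsager's prediction for problem \eqref{p}, with no assumption on $\cP$ or on the shape of $\Omega$.

\begin{thm}\label{thm:main}
Let $E_n\to+\infty$, let $\vr_n$ be maximizers for \eqref{p} with $E=E_n$, and let $(\la_n,u_n)$ be the corresponding solutions to \eqref{eq:On}. Then
\[
\la_n\to\lb,\qquad S(E_n)/E_n\to-\lb .
\]
Along a subsequence, there are an optimal set $K_+=(\vt_+,1]$ with a point $\xi_+\in\Omega$, or an optimal set $K_-=[-1,-\vt_-)$ with a point $\xi_-\in\Omega$, or both with $\xi_+\neq\xi_-$, for which the following holds. Put $m_\pm=m(K_\pm)$. For a missing sign put $K_\pm=\emptyset$, $m_\pm=0$, $\vt_\pm=+\infty$. Let $J=I\cap(-\vt_-,\vt_+)$.
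\begin{enumerate}
\item[(i)] For every $r\in K_\pm$, we have $\vr_{n,r}\rightharpoonup\de_{\xi_\pm}$ as measures.
\item[(ii)] The functions $u_n$ converge to some $u$ in $W^{1,q}_0(\Omega)$, $q<2$, and in $C^1_{\rm loc}(\overline\Omega\setminus\{\xi_+,\xi_-\})$. For every $r\in J$, we have $\vr_{n,r}\to e^{ru}/\int_\Omega e^{ru}$ in $L^1(\Omega)$.
\item[(iii)] The limit satisfies
\[
-\Delta u=\lb\Big(m_+\de_{\xi_+}+m_-\de_{\xi_-}+\int_J\frac{re^{ru}}{\int_\Omega e^{ru}\,dx}\,\cP(dr)\Big)\quad\hbox{in }\Omega.
\]
\end{enumerate}
\end{thm}

Thus a vortex joins the condensate of its sign if it is stronger than half the mean intensity of that condensate, and stays out if it is weaker. Neither two condensates of equal sign nor a condensate on the boundary can occur. If the optimal set is unique, there is exactly one condensate and its composition does not depend on $\Omega$. For example, if $\cP$ is uniform on $[0,1]$, then $\lb=27\pi$ and the strongest two thirds of the vortices condense.

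Our second result locates the condensates. Consider points $\xi=(\xi_+,\xi_-)$ with $\xi_+\ne\xi_-$, omitting a missing sign, and families $\sigma=(\sigma_r)_{r\in J}$ of probability densities which are bounded in $L^q(\Omega)$ for some $q>1$. Define $\cS(\sigma)$, $\om_\sigma$, $\cE(\sigma)$ as in \eqref{def:SE}, with $J$ in place of $I$, and set
\begin{align*}
\cU(\xi,\sigma)={}&\frac{m_+^2}{2}h(\xi_+)+\frac{m_-^2}{2}h(\xi_-)+m_+m_-G(\xi_+,\xi_-)\\
&+\int_\Omega\big(m_+G(\xi_+,y)+m_-G(\xi_-,y)\big)\om_\sigma(y)\,dy+\cE(\sigma).
\end{align*}

\begin{thm}\label{thm:location}
In Theorem~\ref{thm:main}, suppose that $\vt_+$ and $-\vt_-$ do not belong to $\operatorname{supp}\cP$; this is automatic if $\cP$ has finite support. Then the points $\xi_\pm$ and the limit densities $e^{ru}/\int_\Omega e^{ru}$, $r\in J$, give a global maximum of
\[
\cW(\xi,\sigma):=\cS(\sigma)+\lb\,\cU(\xi,\sigma).
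\]
\end{thm}

For the two intensities of \cite{PR}, the optimal sets are found by comparing two numbers, and Theorems~\ref{thm:main}--\ref{thm:location} immediately give the following.

\begin{cor}\label{cor}
Let $\cP=\tau\de_1+(1-\tau)\de_{-\ga}$, with $0<\tau<1$ and $0<\ga\le1$. If $\tau>(1-\tau)\ga^2$, only the positive vortices condense. If $\tau<(1-\tau)\ga^2$, only the negative ones do. If both condense, then
\[
u=8\pi G(\cdot,\xi_+)-\frac{8\pi}{\ga}G(\cdot,\xi_-),
\]
and $(\xi_+,\xi_-)$ is a global maximum point of
\[
\cH_\ga(x,y)=h(x)+\frac{h(y)}{\ga^2}-\frac{2G(x,y)}{\ga}.
\]
\end{cor}

The two-bubble profile of \cite{PR} can therefore describe thermal equilibrium only if $\tau=(1-\tau)\ga^2$. Our third result shows that even then the outcome depends on $\Omega$. We consider the neutral gas of Joyce and Montgomery \cite{JM} in a simply connected domain. Given distinct $\xi,\eta\in\Omega$, let $\Phi$ map the unit disc $\dd$ conformally onto $\Omega$ with $\Phi(0)=\eta$. Put $b=\Phi^{-1}(\xi)$ and
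\begin{equation}\label{def:D}
k(z)=\Phi'(z)\Big(\frac{z-b}{1-\bar bz}\Big)^2=\sum_{j\ge0}k_jz^j,\qquad
\cD(\xi,\eta)=\sum_{j\ge2}\frac{|k_j|^2}{(j-1)|k_0|^2}.
\end{equation}
This is a weighted version of a quantity introduced by Chang, Chen and Lin \cite{CCL} for identical vortices.

\begin{thm}\label{thm:neutral}
Let $\cP=(\de_1+\de_{-1})/2$ and let $\Omega$ be simply connected. The following holds for every subsequence as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] If $\cD(\xi,\eta)>1$ at some global maximum point $(\xi,\eta)$ of $\cH_1$, then only one sign condenses.
\item[(ii)] If only one sign condenses, at the point $\xi$, then $\cD(\xi,\eta)\ge1$ at every critical point $\eta$ of $\cH_1(\xi,\cdot)$.
\item[(iii)] Only one sign condenses if $\Omega=\dd$. The same is true if $\Omega$ is the image of $\dd$ under a conformal map whose derivative is uniformly close enough to $1$.
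\item[(iv)] Let $D_1,D_2$ be unit discs with disjoint closures, contained in a ball $B$. If $D_1\cup D_2\subset\Omega\subset B$ and $|\Omega|-2\pi$ is small enough, then both signs condense.
\end{enumerate}
\end{thm}

The high energy state of the neutral gas in a disc is usually described as a symmetric dipole in which both signs collapse, see \cite{Yu}. By (iii), this dipole does not maximize the entropy when the energy is the only constraint: one sign collapses and the other keeps a finite size. This persists in nearly circular domains, where angular momentum is not conserved. We do not know whether $\cD<1$ at all maximum points of $\cH_1$ is enough to select the dipole.

The main new ingredient is an upper bound for $\la$ in terms of entropy and energy, valid for all solutions to \eqref{eq:On}. We obtain it by testing the Pohozaev identity with a vector field adapted to $u_z^2$, and then applying the sharp $L\log L$ estimate for the Beurling transform from Astala's theory of area distortion \cite{As,EH}. The constant in that estimate is exactly what is needed to reach $\lb$, and no analysis of individual bubbles is required.

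Section~\ref{sec:setting} collects the basic properties of \eqref{p}, and Section~\ref{sec:apriori} contains the bound for $\la$. The three theorems are proved in Sections~\ref{sec:main}, \ref{sec:location} and \ref{sec:neutral}. The existence of maximizers is established in the Appendix.

\section{Maximizers and setting of the problem}\label{sec:setting}

In this section we fix the notation and derive a lower bound for $S(E)$. For a state $\vr$ we denote the stream function and the total density by
\[
\psi=\int_\Omega G(\cdot,y)\om(y)\,dy,\qquad F=\int_I\vr_r\,\cP(dr).
\]
Then $|\om|\le F$, $\int_\Omega F=1$, and Jensen's inequality gives
\begin{equation}\label{jensen}
\int_\Omega F\log^+F\le-\cS(\vr)+|\Omega|.
\end{equation}
We shall often use that $0\le G(x,y)\le\frac1{2\pi}\log(d/|x-y|)$, where $d=\operatorname{diam}\Omega$. The following standard fact is proved in the Appendix.

\begin{lemma}\label{lem:max}
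Let $E>E_0$. Then $\cS$ attains its maximum on $\{\cE\ge E\}$, and every maximizer has energy $E$. It has the form \eqref{gibbs}, where $u=\la\psi$, $\la>0$, and $u\in C^\infty(\overline\Omega)$ solves \eqref{eq:On}.
\end{lemma}

For a Borel function $\zeta:I\to[0,1]$ we put $p(\zeta)=\int\zeta\,d\cP$ and $m(\zeta)=\int r\zeta\,d\cP$. The next lemma is a bathtub argument; compare \cite{STZ}.

\begin{lemma}\label{lem:opt}
Optimal sets exist, and $\lb\,m(\zeta)^2\le8\pi p(\zeta)$ for every $\zeta$. If equality holds and $p(\zeta)>0$, then $\zeta$ is $\cP$-a.e.\ the indicator function of an optimal set $K$ of the form \eqref{def:theta}. Its endpoint is not an atom of $\cP$, and
\begin{equation}\label{threshold}
\lb\,|m(K)|\,\vt=4\pi.
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa=\sup m(\zeta)^2/p(\zeta)>0$. Since $m^2\le p^2$, the numbers $p$ stay away from $0$ along a maximizing sequence. By weak$^*$ compactness in $L^\infty(\cP)$, the supremum is attained.

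Let $\zeta$ be any maximizer, say with $m=m(\zeta)>0$, and put $\vt=m/(2p(\zeta))=\kappa/(2m)$. For every $\zeta'$ we have
\[
0\ge m(\zeta')^2-\kappa p(\zeta')=2m\int(r-\vt)(\zeta'-\zeta)\,d\cP+(m(\zeta')-m)^2.
\]
If $\zeta'$ is the indicator function of $(\vt,1]$ or of $[\vt,1]$, both terms on the right are nonnegative, so both vanish. Hence $\zeta=\zeta'$ a.e.\ outside $\{\vt\}$, and $\vt\,\cP(\{\vt\})=0$. In particular $\kappa=8\pi/\lb$, and \eqref{threshold} follows.
\end{proof}

\begin{lemma}\label{lem:lower}
There is $C>0$ such that $-S(E)\le\lb E+C$ for all $E>E_0$.
\end{lemma}

\begin{proof}
Let $K$ be optimal and let $\xi\in\Omega$. Take $\vr_r$ uniform on $B_\de(\xi)$ for $r\in K$, and uniform on $\Omega$ otherwise. As $\de\to0$,
\[
\cS(\vr)=-2p(K)\log\frac1\de+O(1),\qquad \cE(\vr)=\frac{m(K)^2}{4\pi}\log\frac1\de+O(1).
\]
Thus $-\cS(\vr)=\lb\,\cE(\vr)+O(1)$. Choose $\de$ so that $E\le\cE(\vr)\le E+C$ and apply Lemma~\ref{lem:max}.
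\end{proof}

\section{The a priori estimate}\label{sec:apriori}

Throughout this section $(\la,u)$ is any smooth solution to \eqref{eq:On} with $\la>0$, $\vr$ is given by \eqref{gibbs}, and $E=\cE(\vr)$. The constants depend only on $\Omega$. We aim at the following estimate.

\begin{prop}\label{prop:apriori}
For every $\eps\in(0,1)$,
\[
\la E\le(1+\eps)\int_\Omega F\log^+F+C\Big(\la+\frac1\eps\Big).
\]
\end{prop}

We identify $\rr^2$ with $\mathbb C$ and vector fields with complex functions, and we write $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$. Let $\nu$ be the outward normal. By \eqref{gibbs},
\begin{equation}\label{gradF}
\nabla F=\om\nabla u,\qquad-\Delta u=\la\om,\qquad\int_\Omega|\nabla u|^2=2\la^2E.
\end{equation}
We define the positive function $Q=\frac12|\partial_\nu u|^2+\la F$ on $\partial\Omega$. The proof of Proposition~\ref{prop:apriori} requires three lemmas.

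\begin{lemma}[Pohozaev identity]\label{lem:poho}
For every $v\in W^{1,q}(\Omega;\mathbb C)$, $q>2$,
\begin{equation}\label{poho}
4\Re\int_\Omega u_z^2\,\bar\partial v+2\la\Re\int_\Omega F\,\partial v=\int_{\partial\Omega}Q\,v\cdot\nu .
\end{equation}
\end{lemma}

\begin{proof}
By density we may assume that $v$ is smooth. Multiply $-\Delta u=\la\om$ by $v\cdot\nabla u$ and integrate by parts, using \eqref{gradF} and $u=0$ on $\partial\Omega$. This gives
\[
\int_\Omega\Big(Dv\,\nabla u\cdot\nabla u-\frac12|\nabla u|^2\operatorname{div}v\Big)+\la\int_\Omega F\operatorname{div}v=\int_{\partial\Omega}Q\,v\cdot\nu.
\]
The first integrand equals $4\Re(u_z^2\bar\partial v)$, and $\operatorname{div}v=2\Re\partial v$.
\end{proof}

\begin{lemma}\label{lem:Q}
We have $\int_{\partial\Omega}Q\le C\la(1+\la)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{delort}
\Big|\int_\Omega\psi_z^2\varphi\Big|\le C_\varphi\qquad\hbox{for each }\varphi\in C_c^\infty(\Omega;\mathbb C).
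\end{equation}
This is the cancellation used by Delort \cite{De}. Since $\|\om\|_1\le1$, on the support of $\varphi$ we have
\[
\psi_z(z)=-\frac1{4\pi}\int_\Omega\frac{\om(y)}{z-y}\,dy+O(1),
\]
and the integral on the right is bounded in $L^1(\Omega)$. It remains to estimate the contribution of its square. Writing $dA$ for area measure, we have
\[
\int\frac{\varphi(z)\,dA(z)}{(z-x)(z-y)}=\frac{\hat\varphi(x)-\hat\varphi(y)}{x-y},\qquad\hat\varphi(x):=\int\frac{\varphi(z)}{z-x}\,dA(z).
\]
As $\hat\varphi$ is Lipschitz, this kernel is bounded, and \eqref{delort} follows.

Since $\partial\Omega$ has zero area, the Hartogs--Rosenthal theorem provides a rational function $R$ with $|R-\nu|<1/2$ on $\partial\Omega$. Cut $R$ off near its poles in $\Omega$. We obtain $v\in C^\infty(\overline\Omega)$, depending only on $\Omega$, with $v\cdot\nu\ge1/2$ on $\partial\Omega$ and $\bar\partial v\in C_c^\infty(\Omega)$. Now use \eqref{poho} and \eqref{delort}, recalling that $u=\la\psi$.
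\end{proof}

The Beurling transform
\[
\cB\varphi(z)=-\frac1\pi\,\mathrm{p.v.}\!\int\frac{\varphi(y)}{(z-y)^2}\,dy
\]
is an isometry of $L^2(\mathbb C)$ and satisfies $\int\chi\,\cB\varphi=\int\varphi\,\cB\chi$. We use the following theorem of Astala \cite{As}, in the form given by Eremenko and Hamilton \cite{EH}: \emph{if $A$ is a measurable subset of a disc $B$, then}
\begin{equation}\label{astala}
\int_{B\setminus A}|\cB1_A|\le|A|\log\frac{|B|}{|A|}.
\end{equation}
We extend $F$ by zero outside $\Omega$.

\begin{lemma}\label{lem:LlogL}
For $\eps\in(0,1)$ we have $\int_\Omega|\cB F|\le(1+\eps)\int_\Omega F\log^+F+C/\eps$.
\end{lemma}

\begin{proof}
Since $\cB$ is an isometry, $\int_A|\cB1_A|\le|A|$. Together with \eqref{astala}, this yields
\[
\int_\Omega|\cB1_A|\le|A|\log(1/|A|)+C|A|\qquad\hbox{for }A\subset\Omega.
\]
Write $F=\int_0^\infty1_{\{F>t\}}\,dt$ and $a(t)=|\{F>t\}|$, so that $\int_0^\infty a=1$. Then
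\[
\int_\Omega|\cB F|\le C+\int_0^\infty a(t)\log\frac1{a(t)}\,dt.
\]
For $t\le1$ the last integrand is at most $1$. For $t>1$ we use $a\log(1/a)\le sa+e^{-s}$ with $s=(1+\eps)\log t$. We conclude by noting that $\int_1^\infty a(t)\log t\,dt\le\int_\Omega F\log^+F$ and $\int_1^\infty t^{-1-\eps}\,dt=1/\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
Let $\varphi=\overline{u_z^2}/|u_z|^2$ at the points of $\Omega$ where $u_z\ne0$, and $\varphi=0$ elsewhere. Its Cauchy transform $v(z)=\frac1\pi\int\varphi(y)(z-y)^{-1}dy$ belongs to $W^{1,q}(\Omega)$ for all finite $q$, and
\[
|v|\le C,\qquad\bar\partial v=\varphi,\qquad\partial v=\cB\varphi.
\]
With this $v$, the first term in \eqref{poho} equals $\int_\Omega|\nabla u|^2=2\la^2E$. Therefore
\[
2\la^2E=-2\la\Re\int_\Omega\varphi\,\cB F+\int_{\partial\Omega}Q\,v\cdot\nu\le2\la\int_\Omega|\cB F|+C\la(1+\la),
\]
by Lemma~\ref{lem:Q}. Divide by $2\la$ and apply Lemma~\ref{lem:LlogL}.
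\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Proposition~\ref{prop:apriori}, inequality \eqref{jensen} and Lemma~\ref{lem:lower} give, for every $\eps\in(0,1)$,
\begin{equation}\label{chain}
\la_n(E_n-C)\le-(1+\eps)S(E_n)+\frac C\eps\le(1+\eps)\lb E_n+\frac{C'}\eps.
\end{equation}
Hence $\limsup\la_n\le\lb$. Passing to a subsequence, we may assume that $\la_n\to\la_\infty\in[0,\lb]$. We may also assume that the measures $\vr_{n,r}(x)\,\cP(dr)\,dx$ converge weakly to a probability measure $\mu$ on $I\times\overline\Omega$. Then $F_n$ and $\om_n$ converge weakly to measures $F_\infty$ and $\om_\infty$ on $\overline\Omega$.

The first marginal of $\mu$ is $\cP$. So the restriction of $\mu$ to $I\times\{\xi\}$ has the form $\zeta_\xi\cP$, with $0\le\zeta_\xi\le1$, and $\zeta_\xi+\zeta_{\xi'}\le1$ a.e.\ whenever $\xi\ne\xi'$. Moreover,
\[
F_\infty(\{\xi\})=p(\zeta_\xi),\qquad\om_\infty(\{\xi\})=m(\zeta_\xi).
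\]
We say that $\xi$ is an \emph{atom} if $p(\zeta_\xi)>0$.

\smallskip
\textit{Claim 1: there is no atom on $\partial\Omega$.}

Let $\xi\in\partial\Omega$ and regard $\nu=\nu(\xi)$ as a complex number. For small $t>0$ we have $|z-\xi-t\nu|\ge t$ on $\overline\Omega$. Hence the holomorphic function
\[
v_t(z)=-\frac{t^2\nu^2}{z-\xi-t\nu}
\]
satisfies $|v_t|\le t$ and $|v_t'|\le1$ on $\overline\Omega$. Furthermore $v_t'\to1_{\{\xi\}}$ pointwise as $t\to0$. By \eqref{poho} and Lemma~\ref{lem:Q},
\[
\Big|\Re\int_\Omega F_nv_t'\Big|\le Ct(1+\la_n).
\]
Letting $n\to\infty$ and then $t\to0$, we obtain $F_\infty(\{\xi\})=0$.

\smallskip
\textit{Claim 2: for every $\xi\in\Omega$,}
\begin{equation}\label{mass}
\la_\infty\,m(\zeta_\xi)^2=8\pi\,p(\zeta_\xi).
\end{equation}

This is the identity of \cite{ORS}; we include a proof for the Dirichlet problem. For $v\in C_c^\infty(\Omega;\rr^2)$, the first equation in \eqref{gradF} gives
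\begin{equation}\label{sym}
\int_\Omega F_n\operatorname{div}v=-\frac{\la_n}2\iint L(x,y)\,\om_n(x)\om_n(y)\,dx\,dy,
\end{equation}
where
\[
L(x,y)=-\frac{(v(x)-v(y))\cdot(x-y)}{2\pi|x-y|^2}+v(x)\cdot\nabla_xH(x,y)+v(y)\cdot\nabla_yH(x,y).
\]
Take $v(x)=(x-\xi)\chi(|x-\xi|/s)$, where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Then $L$ is bounded, uniformly for small $s$. Split $\Omega$ into the ball $B=B_{s^2}(\xi)$, the annulus $A=\{s^2\le|x-\xi|\le\sqrt s\}$ and the remaining set $O$. As $s\to0$,
\[
L=-\frac1{2\pi}+o(1)\ \hbox{ on }B\times B,\qquad L=o(1)\ \hbox{ on }(B\times O)\cup(O\times B),
\]
while $L=0$ on $O\times O$. The pairs with a point in $A$ contribute at most $C\int_AF_n$, and $\limsup_n\int_AF_n\le F_\infty(A)\to0$ as $s\to0$. Letting $n\to\infty$ and then $s\to0$ in \eqref{sym}, we find $2p(\zeta_\xi)=\la_\infty m(\zeta_\xi)^2/(4\pi)$.

\smallskip
\textit{Claim 3: let $\xi\in\overline\Omega$, $q>0$ and $r^\pm=\max\{\pm r,0\}$. If $q\la_\infty\int r^\pm\zeta_\xi\,d\cP<4\pi$, then $e^{\pm qu_n}$ is bounded in $L^1$ near $\xi$.}

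We argue as in \cite{BM}, for the upper sign. Let $g_n=\la_n\int r^+\vr_{n,r}\,d\cP$. There are $s>0$ and $M<4\pi/q$ such that $\int_{B_s(\xi)\cap\Omega}g_n\le M$ for large $n$. On $B_{s/2}(\xi)\cap\Omega$,
\[
u_n(x)\le C+\frac1{2\pi}\int_{B_s(\xi)\cap\Omega}\log\frac{d}{|x-y|}\,g_n(y)\,dy.
\]
The claim follows from Jensen's inequality, because $|x|^{-qM/2\pi}$ is locally integrable.

\smallskip
\textit{Claim 4: there is at least one atom.}

The right-hand side of \eqref{eq:On} is bounded in $L^1$. Along a subsequence, $u_n$ therefore converges a.e.\ and in $W^{1,q}_0(\Omega)$, $q<2$, to
\[
u=\la_\infty\int_\Omega G(\cdot,y)\,\om_\infty(dy).
\]
By Jensen's inequality, $\int_\Omega e^{ru_n}\ge c>0$ for all $r\in I$ and all $n$. Hence
\begin{equation}\label{Fbound}
|\om_n|\le F_n\le Ce^{|u_n|}.
\end{equation}
If there were no atom, Claim~3 would show that $\om_n$ is bounded in $L^2(\Omega)$. This is impossible, since $E_n\to+\infty$.

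\smallskip
Let now $\xi$ be an atom. By Claims 1--2 and Lemma~\ref{lem:opt},
\[
\lb\,m(\zeta_\xi)^2\le8\pi p(\zeta_\xi)=\la_\infty m(\zeta_\xi)^2,\qquad m(\zeta_\xi)\neq0.
\]
Since $\la_\infty\le\lb$, we conclude that $\la_\infty=\lb$ and that $\zeta_\xi$ is the indicator function of an optimal set. As the subsequence was arbitrary, $\la_n\to\lb$ along the whole sequence. Then \eqref{chain} gives $S(E_n)/E_n\to-\lb$.

Two optimal sets of the same sign are nested and have positive measure. Since $\zeta_\xi+\zeta_{\xi'}\le1$, there is at most one atom of each sign. This defines $\xi_\pm$ and $K_\pm$.

\smallskip
Proof of (ii). By Claim~3 and \eqref{threshold}, the sequence $e^{\pm qu_n}$ is bounded in $L^1(\Omega)$ for $0<q<\vt_\pm$. For every $q>0$ it is bounded in $L^1$ outside any neighborhood of $\xi_\pm$. The second fact, \eqref{Fbound} and elliptic estimates give the $C^1_{\rm loc}$ convergence. By the first fact, for $r\in J$ the sequence $e^{ru_n}$ is bounded in $L^q(\Omega)$ for some $q>1$. So it converges to $e^{ru}$ in $L^1(\Omega)$.

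\smallskip
Proof of (i). Let $r\in K_+$; the other case is symmetric. The mean of $u$ over $\partial B_s(\xi_+)$ is
\[
\frac{\lb}{2\pi}\int\log\frac1{\max\{s,|y-\xi_+|\}}\,\om_\infty(dy)+O(1)=\Big(\frac2{\vt_+}+o(1)\Big)\log\frac1s
\]
as $s\to0$, by dominated convergence and \eqref{threshold}. Since $r>\vt_+$, Jensen's inequality on circles gives $\int_\Omega e^{ru}=+\infty$. By Fatou's lemma, $\int_\Omega e^{ru_n}\to+\infty$. On the other hand, $e^{ru_n}$ is bounded in $L^1$ away from $\xi_+$. Hence $\vr_{n,r}\rightharpoonup\de_{\xi_+}$.

\smallskip
Proof of (iii). The points $\vt_+$ and $-\vt_-$ carry no $\cP$-mass. We may thus pass to the limit in \eqref{eq:On} by (i), (ii) and dominated convergence in $r$. \qed

\section{Proof of Theorem~\ref{thm:location}}\label{sec:location}

In this section we compare $\vr_n$ with a state in which the condensates have been moved and one of them has been dilated. The dilation trades energy for entropy at the exact rate $\lb$.

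By symmetry, we may assume that $\xi_+$ is present. Let $\sigma_r=e^{ru}/\int_\Omega e^{ru}$, $r\in J$. By hypothesis, $J\cap\operatorname{supp}\cP$ is a compact subset of $(-\vt_-,\vt_+)$. The proof of Theorem~\ref{thm:main}--(ii) then shows that, for some $q>1$, the densities $\vr_{n,r}$ are bounded in $L^q(\Omega)$ uniformly for $r$ in this set, and converge to $\sigma_r$ in $L^q(\Omega)$. Consequently the entropy and the energy of $(\vr_{n,r})_{r\in J}$ converge to $\cS(\sigma)$ and $\cE(\sigma)$. Its stream function converges uniformly.

Let $(\xi',\sigma')$ be a competitor and let $\theta>0$. Since $\Omega$ is connected, there is a diffeomorphism $T$ of $\overline\Omega$, equal to the identity near $\partial\Omega$, such that
\[
T(x)=\xi'_++\theta(x-\xi_+)\ \hbox{ near }\xi_+,\qquad T(x)=\xi'_-+(x-\xi_-)\ \hbox{ near }\xi_-.
\]
Let $\vr'_{n,r}$ be the push-forward of $\vr_{n,r}$ under $T$ for $r\in K_+\cup K_-$, and let $\vr'_{n,r}=\sigma'_r$ for $r\in J$.

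The push-forward increases the entropy of $\vr_{n,r}$ by $\int_\Omega\vr_{n,r}\log\det DT$. By Theorem~\ref{thm:main}--(i),
\[
\cS(\vr'_n)-\cS(\vr_n)\to\Delta_S:=2p(K_+)\log\theta+\cS(\sigma')-\cS(\sigma).
\]
The kernel $G(Tx,Ty)-G(x,y)$ is bounded on $\Omega\times\Omega$, and it is continuous near the pairs formed with $\xi_+$ and $\xi_-$. Its values at $(\xi_+,\xi_+)$ and $(\xi_-,\xi_-)$ are
\[
h(\xi'_+)-h(\xi_+)-\frac{\log\theta}{2\pi}\qquad\hbox{and}\qquad h(\xi'_-)-h(\xi_-).
\]
Therefore
\[
\cE(\vr'_n)-\cE(\vr_n)\to\Delta_E:=-\frac{m_+^2}{4\pi}\log\theta+\cU(\xi',\sigma')-\cU(\xi,\sigma).
\]
Since $\lb m_+^2=8\pi p(K_+)$, for every $\theta$ we have
\[
\Delta_S+\lb\Delta_E=\cW(\xi',\sigma')-\cW(\xi,\sigma).
\]
Suppose that this number is positive, and choose $\theta$ so that $\lb\Delta_E$ is half of it. For large $n$, the state $\vr'_n$ then has more energy and more entropy than $\vr_n$. This contradicts Lemma~\ref{lem:max}. \qed

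\section{Proof of Theorem~\ref{thm:neutral}}\label{sec:neutral}

In this section $\cP=(\de_1+\de_{-1})/2$, so that $\lb=16\pi$, and $\Omega$ is simply connected. For probability densities on $\Omega$ we set $G[\sigma,\sigma']=\iint G(x,y)\sigma(x)\sigma'(y)$ and
\[
\Psi(\sigma)=-\int_\Omega\sigma\log\sigma+4\pi G[\sigma,\sigma],\qquad
\Psi_\xi(\sigma)=\Psi(\sigma)-8\pi\int_\Omega G(\xi,y)\sigma(y)\,dy.
\]
For every state,
\begin{equation}\label{free}
2\big(\cS(\vr)+\lb\,\cE(\vr)\big)=\Psi(\vr_1)+\Psi(\vr_{-1})-8\pi G[\vr_1,\vr_{-1}].
\end{equation}
When only one sign condenses, the functional in Theorem~\ref{thm:location} is given by
\begin{equation}\label{Wmono}
2\cW(\xi,\sigma)=4\pi h(\xi)+\Psi_\xi(\sigma).
\end{equation}
Put $V=e^{-8\pi G(\cdot,\xi)}$. With the notation of \eqref{def:D},
\begin{equation}\label{kV}
|k|^2=(V\circ\Phi)|\Phi'|^2,\qquad e^{2\pi\cH_1(\xi,\Phi(z))}=e^{2\pi h(\xi)}(1-|z|^2)|k(z)|.
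\end{equation}
In particular, $\eta$ is a critical point of $\cH_1(\xi,\cdot)$ if and only if $k_1=0$.

Let $c_0=1+\log\pi$. Theorem~\ref{thm:neutral} will be derived from the following result, which is modeled on the criterion of \cite{CCL}.

\begin{prop}\label{prop:D}
Let $\eta$ be a critical point of $\cH_1(\xi,\cdot)$.
\begin{enumerate}
\item[(i)] If $\cD(\xi,\eta)>1$, there is a bounded density $\sigma$ such that
\[
4\pi h(\xi)+\Psi_\xi(\sigma)>c_0+4\pi\cH_1(\xi,\eta).
\]
\item[(ii)] If $\cD(\xi,\eta)<1$, then $\Psi_\xi$ has no maximum among the densities in $\bigcup_{q>1}L^q(\Omega)$.
\end{enumerate}
\end{prop}

We need two known results. The first is the sharp logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL,Be}: for probability densities on $\rr^2$ with finite entropy and finite logarithmic moment,
\[
-\int\sigma\log\sigma-2\iint\log|x-y|\,\sigma(x)\sigma(y)\le c_0,
\]
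with equality for $\sigma(x)=\de^2/\big(\pi(\de^2+|x-\xi|^2)^2\big)$. For densities on $\Omega$ it gives
\begin{equation}\label{HLS}
\Psi(\sigma)\le c_0+4\pi\iint H(x,y)\sigma(x)\sigma(y)\le c_0+2\log d.
\end{equation}
Moreover, let $\sigma^\xi_\de$ be the normalized restriction to $\Omega$ of the above extremal. The discarded mass is $O(\de^2)$, and so
\begin{equation}\label{bubble}
\Psi(\sigma_\de^\xi)\to c_0+4\pi h(\xi)\qquad\hbox{as }\de\to0.
\end{equation}

The second result is the uniqueness theorem of Bartolucci and Lin \cite{BL}, which extends that of Suzuki \cite{Su} to positive singular sources: \emph{if $\Omega$ is smooth, bounded and simply connected, $\alpha>0$, $V=e^{-4\pi\alpha G(\cdot,\xi)}$ and $0<\Lambda<8\pi$, then the problem}
\begin{equation}\label{smf}
-\Delta w=\Lambda\frac{Ve^w}{\int_\Omega Ve^w}\ \hbox{ in }\Omega,\qquad w=0\ \hbox{ on }\partial\Omega
\end{equation}
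\emph{has at most one solution.} We use it with $\alpha=2$.

The next lemma produces solutions to \eqref{smf} by Liouville's formula, in the spirit of \cite{We}.

\begin{lemma}\label{lem:family}
If $k_1=0$ and $\cD=\cD(\xi,\eta)<1$, there are solutions $(\Lambda_t,w_t)$ to \eqref{smf}, for small $t>0$, such that $0<\Lambda_t<8\pi$ and $\int_\Omega|\nabla w_t|^2\to+\infty$ as $t\to0$.
\end{lemma}

\begin{proof}
By \eqref{kV} we may work in $\dd$ with the weight $|k|^2$, and we may normalize $k_0=1$. Let $X$ be the real Banach space of functions in $C^{1/2}(\overline\dd)$ which are holomorphic in $\dd$. For $\varphi\in X$ and $|c|<1/2$ put
\begin{gather*}
Y(z)=k(z)e^{\varphi(z)}(1-\bar cz)^2,\\
g(z)=-\frac{Y(c)}{z-c}+\int_0^z\frac{Y(s)-Y(c)-Y'(c)(s-c)}{(s-c)^2}\,ds.
\end{gather*}
Let $\mathcal T$ be the Schwarz operator, which sends a real function on $\partial\dd$ to the holomorphic function having this real part on $\partial\dd$ and real value at $0$. It is bounded from $C^{1/2}(\partial\dd)$ to $X$. Consider the system
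\begin{equation}\label{system}
\varphi-\mathcal T\big[\log(1+t|g|^2)\big]=0,\qquad Y'(c)=0,
\end{equation}
whose left-hand sides are smooth in $(\varphi,c,t)$ near the origin. At $t=0$ it is solved by $(\varphi,c)=(0,0)$, and the linearization there is
\[
(\varphi,c)\mapsto\big(\varphi,\ \varphi'(0)+2k_2c-2\bar c\big).
\]
This map is invertible, because $|k_2|^2\le\cD<1$. By the implicit function theorem, \eqref{system} has a solution for small $t>0$, which tends to $(0,0)$ as $t\to0$.

For this solution $g'=Y/(z-c)^2$, so that $|g'|=|k|(1+t|g|^2)$ on $\partial\dd$. Hence
\[
w_t=2\log\frac{|g'|}{|k|(1+t|g|^2)}=2\log\frac{|e^\varphi(1-\bar cz)^2|}{|z-c|^2+t|(z-c)g|^2}
\]
is smooth in $\dd$ and vanishes on $\partial\dd$. By Liouville's formula, $-\Delta w_t=8t|k|^2e^{w_t}$. Thus $w_t$ solves \eqref{smf}. Since $g$ has a single simple pole, Stokes' theorem gives
\[
\Lambda_t=\int_\dd\frac{8t|g'|^2}{(1+t|g|^2)^2}=8\pi+\frac{8t}{2i}\oint_{\partial\dd}\frac{\bar g\,dg}{1+t|g|^2}.
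\]
As $t\to0$, the function $g$ converges in $C^1(\partial\dd)$ to $g_0=-z^{-1}+\sum_{j\ge2}k_jz^{j-1}/(j-1)$, and $\frac1{2i}\oint\bar g_0\,dg_0=\pi(\cD-1)$. Therefore
\[
\Lambda_t=8\pi+8\pi(\cD-1)t+o(t)<8\pi.
\]
Finally, $w_t\to-4\log|z|$ a.e., and this function is not in $H^1_0(\dd)$. So the Dirichlet integrals diverge.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:D}]
Proof of (i). Let $w\in C^1(\overline\Omega)$ vanish on $\partial\Omega$, and let $\sigma=Ve^w/\int_\Omega Ve^w$. Since
\[
\int_\Omega\sigma w\le4\pi G[\sigma,\sigma]+\frac1{16\pi}\int_\Omega|\nabla w|^2,
\]
we have
\[
\Psi_\xi(\sigma)\ge\log\int_\Omega Ve^w-\frac1{16\pi}\int_\Omega|\nabla w|^2.
\]
Choose $w(\Phi(z))=2\log\frac{1+t}{t+|z|^2}$. As $t\to0$, using $k_1=0$ and monotone convergence, we compute
\begin{align*}
\frac1{16\pi}\int_\Omega|\nabla w|^2&=\log\frac{1+t}t-\frac1{1+t},\\
\int_\Omega Ve^w&=\pi(1+t)^2\sum_{j\ge0}|k_j|^2\int_0^1\frac{s^j\,ds}{(t+s)^2}
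=\pi|k_0|^2\Big(\frac{1+t}t+\cD+o(1)\Big).
\end{align*}
Hence
\[
\Psi_\xi(\sigma)\ge c_0+\log|k_0|^2+(\cD-1)t+o(t).
\]
By \eqref{kV}, $4\pi h(\xi)+\log|k_0|^2=4\pi\cH_1(\xi,\eta)$, and (i) follows.

Proof of (ii). For $0<\Lambda<8\pi$ consider
\[
\Psi_{\xi,\Lambda}(\sigma)=\Psi_\xi(\sigma)-\frac{8\pi-\Lambda}2\,G[\sigma,\sigma].
\]
By \eqref{HLS}, $\Psi_{\xi,\Lambda}(\sigma)\le C-(1-\frac\Lambda{8\pi})\int_\Omega\sigma\log\sigma$. The compactness argument in the Appendix then provides a maximizer $\sigma_\Lambda$, and $w=\Lambda\int G(\cdot,y)\sigma_\Lambda(y)\,dy$ is bounded. Since $G[\sigma,\sigma]$ is convex, $\sigma_\Lambda$ also maximizes $\int_\Omega\sigma(w+\log V-\log\sigma)$. Thus $\sigma_\Lambda=Ve^w/\int_\Omega Ve^w$, and $w$ is the unique solution to \eqref{smf}.

Suppose that $\sigma$ maximizes $\Psi_\xi$. Adding the inequalities $\Psi_\xi(\sigma)\ge\Psi_\xi(\sigma_\Lambda)$ and $\Psi_{\xi,\Lambda}(\sigma_\Lambda)\ge\Psi_{\xi,\Lambda}(\sigma)$, we get $G[\sigma_\Lambda,\sigma_\Lambda]\le G[\sigma,\sigma]$. So every solution to \eqref{smf} with $\Lambda<8\pi$ satisfies $\int_\Omega|\nabla w|^2\le(8\pi)^2G[\sigma,\sigma]$. This contradicts Lemma~\ref{lem:family}.
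\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neutral}]
Proof of (i). Suppose that both signs condense. The kernel $H$ is bounded above and $G\ge0$, so \eqref{free} and \eqref{HLS} give
\[
\limsup_{n\to\infty}2\big(S(E_n)+\lb E_n\big)\le2c_0+4\pi\cH_1(\xi_+,\xi_-)\le2c_0+4\pi\cH_1(\xi,\eta).
\]
Now take $\sigma$ from Proposition~\ref{prop:D}--(i), and consider the state $\vr_1=\sigma^\xi_\de$, $\vr_{-1}=\sigma$. Its energy is continuous in $\de$ and tends to $+\infty$ as $\de\to0$. So it equals $E_n$ for some $\de_n\to0$. By \eqref{free} and \eqref{bubble},
\[
\liminf_{n\to\infty}2\big(S(E_n)+\lb E_n\big)\ge c_0+4\pi h(\xi)+\Psi_\xi(\sigma)>2c_0+4\pi\cH_1(\xi,\eta),
\]
a contradiction.

Proof of (ii). By Theorem~\ref{thm:location} and \eqref{Wmono}, the limit density of the other sign maximizes $\Psi_\xi$. Apply Proposition~\ref{prop:D}--(ii).

Proof of (iii). In $\dd$ we have
\[
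e^{2\pi\cH_1(x,y)}=(1-|x|^2)(1-|y|^2)\Big|\frac{x-y}{1-\bar xy}\Big|^2.
\]
The last factor depends only on the hyperbolic distance between $x$ and $y$. Also $1-|x|^2=\cosh^{-2}(\ell/2)$, where $\ell$ is the hyperbolic distance from $0$ to $x$. Since $\log\cosh$ is increasing and strictly convex on $[0,\infty)$, at a maximum point the origin is the hyperbolic midpoint of $x$ and $y$. Maximizing $a(1-a^2)/(1+a^2)$, we find that the maximum points are the rotations of $(-a,a)$, where $a^2=\sqrt5-2$.

Let $\xi=-a$, $\eta=a$ and $\Phi(z)=(z+a)/(1+az)$. Then $b=-\beta$ with $\beta=2a/(1+a^2)$, and one checks that
\[
2a\beta=3-\sqrt5,\qquad a+\beta=1/\beta.
\]
Consequently
\[
\frac{k(z)}{k_0}=\Big(\frac{1+(a+\beta)z}{(1+az)(1+\beta z)}\Big)^2=1-2a\beta z^2+2az^3+O(z^4),
\]
and
\[
\cD(\xi,\eta)\ge(3-\sqrt5)^2+2(\sqrt5-2)=10-4\sqrt5>1.
\]
So (i) applies to the disc.

If $\Omega=\Theta(\dd)$ with $\Theta$ conformal, the function $\cH_1$ changes by $\frac1{2\pi}\log|\Theta'(x)\Theta'(y)|$. When $\Theta'$ is uniformly close to $1$, the maximum points and the coefficients $k_0,k_2,k_3$ are therefore close to those of the disc. Hence $\cD>1$ persists.

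Proof of (iv). Assume by contradiction that there are domains $\Omega_l$ as in the statement, with $|\Omega_l|\to2\pi$, in each of which only one sign condenses along some subsequence, at a point $\xi_l$.

We first locate $\xi_l$. Test \eqref{Wmono} with the center of $D_1$ and the uniform density on $D_2$. This shows that the maximum of $\cW$ is bounded below, uniformly in $l$. Since $\Psi_\xi\le\Psi\le C$ by \eqref{HLS}, Theorem~\ref{thm:location} gives $h(\xi_l)\ge-C$. By Koebe's theorem, $\operatorname{dist}(\xi_l,\partial\Omega_l)\ge c>0$. As $|\Omega_l\setminus(D_1\cup D_2)|\to0$, we may assume that $\xi_l$ stays in a compact subset of $D_1$. The Green's function of $\Omega_l$ dominates that of $D_1$. Hence $V_l=e^{-8\pi G(\cdot,\xi_l)}\le1$ satisfies
\begin{equation}\label{area}
\int_{\Omega_l}V_l\le|\Omega_l|-\pi c'
\end{equation}
for some $c'>0$ independent of $l$.

Let $x_2$ be the center of $D_2$. The kernel of $(\Omega_l)$ with respect to $x_2$ is $D_2$, along any subsequence. By Carath\'eodory's theorem, the normalized Riemann maps based at $x_2$ converge locally uniformly to $x_2+z$. The preimages of $\xi_l$ approach $\partial\dd$. Therefore the corresponding functions $|k|$ converge to $1$ locally uniformly. By \eqref{kV}, $\cH_1(\xi_l,\cdot)$ has a local maximum point $\eta_l\to x_2$.

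Let $k_{l,j}$ be the coefficients in \eqref{def:D} for the pair $(\xi_l,\eta_l)$. The same convergence holds for the maps based at $\eta_l$, so $|k_{l,0}|\to1$ and $k_{l,j}\to0$ for each fixed $j\ge1$. Moreover,
\[
\sum_{j\ge0}\frac{|k_{l,j}|^2}{j+1}=\frac1\pi\int_{\Omega_l}V_l\le2-c'+o(1)
\]
by \eqref{area}. Since $(j+1)/(j-1)\to1$ as $j\to\infty$, it follows that $\limsup_l\cD(\xi_l,\eta_l)\le1-c'$. This contradicts (ii).
\end{proof}

\section{Appendix}

We supply here the existence and the form of the maximizers. For one species the result is contained in \cite{CLMP}.

\begin{proof}[Proof of Lemma~\ref{lem:max}]
The set $\{\cS\ge-M\}$ is uniformly integrable, convex and closed in $L^1(\cP\otimes dx)$, hence weakly compact. We check that $\cE$ is weakly continuous on it. Use $ab\le e^a+b\log^+b$ for $a,b\ge0$, together with \eqref{jensen}. This shows that $\psi$ is bounded, and that
\[
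\iint_{|x-y|<s}G\,F(x)F(y)\le\sup_x\int_{B_s(x)\cap\Omega}e^{G(x,y)}\,dy+\sup_y\int_{B_s(y)}F\cdot\int_\Omega F\log^+F.
\]
The right-hand side tends to $0$ as $s\to0$, uniformly on $\{\cS\ge-M\}$. On $\{|x-y|\ge s\}$ the kernel $G$ is bounded, so that part of the energy is weakly continuous. Hence so is $\cE$.

The set $\{\cE\ge E\}$ contains states built as in the proof of Lemma~\ref{lem:lower}, with $\de$ small. So $\cS$ has a maximizer $\vr$ on it. If $\cE(\vr)>E$, a small step towards the uniform state would increase the entropy and preserve the constraint. Thus $\cE(\vr)=E$.

For $t\ge0$ let $\vr^t_r=e^{tr\psi}/\int_\Omega e^{tr\psi}$, and let $\om^t$ be the vorticity of this state. The function $\ell(t)=\int_\Omega\psi\,\om^t$ is continuous. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\ell(t)\le2\sqrt{E\,\cE(\vr^t)},
\end{equation}
and in particular $\ell(0)<2E$. On the other hand,
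\[
\lim_{t\to\infty}\ell(t)=\int_I\operatorname*{ess\,sup}_\Omega(r\psi)\,\cP(dr)\ge\int_\Omega\psi\,\om=2E.
\]
If equality held, $\om$ would vanish outside the two level sets where $\psi$ takes its extreme values. But $\om\in L\log L$ implies $\psi\in W^{2,1}_{\rm loc}(\Omega)$, so $\om=-\Delta\psi$ vanishes a.e.\ on each level set of $\psi$. Then $\om=0$, which contradicts $E>0$.

Therefore $\ell(\la)=2E$ for some $\la>0$, and \eqref{CS} gives $\cE(\vr^\la)\ge E$. By the maximality of $\vr$ and the identity $\int\psi\,\om^\la=\int\psi\,\om$,
\[
0\ge\cS(\vr^\la)-\cS(\vr)=\int_I\int_\Omega\vr_r\log\frac{\vr_r}{\vr^\la_r}\,dx\,\cP(dr).
\]
The last integral is a relative entropy, so $\vr=\vr^\la$. Thus $u=\la\psi$ is a bounded solution to \eqref{eq:On}, and it is smooth up to the boundary by elliptic regularity.
\end{proof}

\end{document}
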